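\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\got}[1]{\mathfrak{#1}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\KC}{K_{\C}}
\newcommand{\HC}{H_{\C}}
\newcommand{\pr}{\mathrm{pr}_{\got h}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sch}{\mathsf{S}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Kirwan polyhedron of an arbitrary coadjoint orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected real reductive group with maximal compact subgroup $K$. For every coadjoint orbit $\Orb$ of $G$, we give an explicit finite system of affine inequalities for the moment polyhedron of the projection $\overline{\Orb}\to\got k^*$. The inequalities are selected by a word in divided differences and multiplications by noncompact weights. We show that the direct analogue of Ressayre's irredundancy theorem is false, and we determine the facets of each polyhedron.
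\end{abstract}

\maketitle

\section*{Introduction}

The solution of Horn's problem \cite{Kly,KTW} has grown into a complete theory of orbit projections for compact groups. The inequalities of the moment polytope are indexed by Schubert calculus \cite{BS,BK}, and Ressayre \cite{Res} found a minimal list.

Much less is known for noncompact groups. Let $G$ be a connected real reductive group, $K$ a maximal compact subgroup, $\got t_+$ a Weyl chamber of $K$, and $\Phi:\got g^*\to\got k^*$ the projection. We identify $\got g^*$ with $\got g=\got k\oplus\got p$. The \emph{Kirwan polyhedron} of a coadjoint orbit $\Orb$ is
\[
\Delta_K(\Orb)=\Phi(\overline{\Orb})\cap\got t_+ .
\]
For a regular elliptic orbit, it is the support of a measure computed by Duflo, Heckman and Vergne \cite{DHV}. Their formula is an alternating sum, from which the support cannot be read. Deltour \cite{Del} found the inequalities when $G/K$ is Hermitian and $\Orb$ is holomorphic. Paradan \cite{ParH} extended this to projections of holomorphic orbits to Hermitian subgroups. Both works depend on the fact that the positive noncompact roots are the weights of a $K$-module, which fails in the other chambers.

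In this paper we remove all the hypotheses on the group and on the orbit.

\medskip
Every orbit contains an element $\nu+\Lambda+\sigma_1+\sigma_2$, where $\nu\in\got p$ and $\Lambda\in\got k$ commute, and $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ is a Cayley triple commuting with both (see section \ref{sec:orbits}). The orbit is closed when $\sigma=0$, and elliptic when $\nu=0$ as well. Let $\got m$ be the centralizer of $\nu$, and put $\got h=\got m\cap\got k$ and $E=(\got m\cap\got p)_\C$. After conjugation, $\got t$ contains a Cartan subalgebra $\got s$ of $\got h$ which contains $\Lambda$ and $\sigma_1$. Let $W$ and $R^+$ be the Weyl group and the positive roots of $K$. A \emph{pair} is a couple of unit vectors $(\gamma,\zeta)\in\got s\times\got t$ such that $\gamma=w\zeta$ for some $w\in W$.

\begin{thmIntro}\label{thmA}
There is a finite set $\mathscr P$ of pairs such that an element $\xi\in\got t_+$ lies in $\Delta_K(\Orb)$ if and only if
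\[
(\xi,\zeta)\geq(\Lambda,\gamma)\qquad\text{for all }(\gamma,\zeta)\in\mathscr P .
\]
The same set serves as long as $\got m$, $\sigma$, and the signs on $\Lambda$ of the weights of $\got s$ in $\got m_\C$ do not change. In particular, finitely many such sets describe all the orbits of $G$.
\end{thmIntro}

We now describe $\mathscr P$. Let $V\subseteq E$ be the sum of the weight spaces $E_\beta$ such that either $\beta(\Lambda)>0$, or $\beta(\Lambda)=0$ and $\beta(\sigma_1)\geq1$. For a regular elliptic orbit, the weights of $V$ are the noncompact roots which are positive on $\Lambda$. Choose a generic $\delta\in\got s$ such that $V$ is the sum of the $E_\beta$ with $\beta(\delta)>1$, and such that $\Lambda$ is dominant for the system $R_H^+$ of roots of $\got h$ which are positive on $\delta$.

A pair is \emph{balanced} if the negative numbers in the list $(\alpha(\gamma))_{\alpha\in R_H^+}$ are the same, with multiplicities, as the negative numbers in the two lists $(\beta(\gamma))_{\beta\text{ weight of }V}$ and $(\alpha(\zeta))_{\alpha\in R^+}$ taken together.

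Follow the half-line $\delta+s\gamma$, $s\geq0$. When it crosses a hyperplane $\alpha=0$ with $\alpha\in R_H^+$, write down the divided difference $\partial_\alpha f=(f-s_\alpha f)/\alpha$. When it crosses a hyperplane $\beta=1$, where $\beta$ is a weight of $V$ of multiplicity $n_\beta$, write down the multiplication by $\beta^{n_\beta}$. These operators act on polynomials on $\got s$. Let $D_\gamma$ be their product, written from left to right in the order of the crossings.

Finally, write $\gamma=v\gamma_+$ and $\zeta=u\gamma_+$, with $\gamma_+\in\got t_+$, $u,v\in W$, and $u$ of minimal length. Let $\got S_u$ be a Schubert polynomial of $u$ \cite{BGG}, and let $\Sch_{\gamma,\zeta}(x)=\got S_u(-v^{-1}x)$ for $x\in\got s$. For a balanced pair, $D_\gamma\Sch_{\gamma,\zeta}$ has degree zero.

\begin{thmIntro}\label{thmB}
In Theorem \ref{thmA}, one can take for $\mathscr P$ the set of pairs $(\gamma,\zeta)$ such that
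\begin{enumerate}
\item $\gamma$ is orthogonal to a hyperplane spanned by weights of $\got s$ in $\got g_\C$,
\item $(\gamma,\zeta)$ is balanced,
\item $D_\gamma\Sch_{\gamma,\zeta}=1$.
\end{enumerate}
\end{thmIntro}

If the weights in (1) do not span $\got s^*$, which requires $\got g$ to have a center, we first complete them to any finite spanning set. For a holomorphic orbit, the divided differences can all be put first, and (3) becomes the Schubert condition of \cite[Theorem B]{Del}.

The compact case suggests that this list should be irredundant over a chamber, once (1) is restricted to noncompact roots. This is false for $SU(5,5)$ (Proposition \ref{prop:counter}). The correct statement involves an orbit $\Orb_\gamma$ of the centralizer $G^\gamma$. It equals $G^\gamma(\nu+\Lambda)$ when $\Orb$ is closed, and is defined in general in subsection \ref{sub:faces}.

\begin{thmIntro}\label{thmC}
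Let $\xi\in\got t_+$, and let $\zeta\in\got t$ be a unit vector killed by every root of $K$ which kills $\xi$. The following assertions are equivalent:
\begin{enumerate}
\item $\xi$ lies in $\Delta_K(\Orb)$ and minimizes $(\cdot,\zeta)$ on $\Delta_K(\Orb)$,
\item there is a balanced pair $(\gamma,\zeta)$, $\gamma=w\zeta$, with $w\xi\in\Phi(\overline{\Orb_\gamma})$.
\end{enumerate}
The pair is then unique, and $(\xi,\zeta)=(\Lambda,\gamma)$.
\end{thmIntro}

This gives the facets of each individual polyhedron (Corollary \ref{cor:facets}). They are singled out by a recursion, in which Theorem \ref{thmA} is applied to $G^\gamma$; we have no closed formula for them. For an orbit which is not closed, our results describe the closure of $\Phi(\Orb)$, not $\Phi(\Orb)$ itself.

\medskip
The first step of the proof replaces $\Orb$ by $V$. It uses Nahm's equations in Donaldson's variational form \cite{Don}. Their relation with adjoint orbits is due to Kronheimer, Biquard and Kovalev \cite{Kro,Biq,Kov}, and their use for real orbits to Vergne \cite{Ver} and Bielawski \cite[\S3]{Bie}. We need only a statement on moment images, which we prove directly.

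The second step follows Ressayre's theory of well covering pairs \cite{Res,ParK}, in the language of Busemann functions of \cite{KLM}. Balance is the analogue of the Levi-movability of \cite{BK} and of the trace condition of \cite{VW}. Theorem \ref{thmC} is in the spirit of Brion's description of general faces \cite{Bri}. The new difficulty is that $V$ is only stable under a Borel subgroup, so the Euler class used in \cite{Del,ParH} does not exist on a flag variety. We construct a substitute on a Bott--Samelson variety. Words of the same shape as $D_\gamma$ are familiar from quiver Hecke algebras \cite{KL,Web}.

Section \ref{sec:orbits} fixes the normal form of an orbit. Section \ref{sec:ss} studies semistability on the product of $V$ with a flag variety, and section \ref{sec:model} relates it to $\Delta_K(\Orb)$. Theorems \ref{thmA} and \ref{thmB} are proved in section \ref{sec:eq}, and Theorem \ref{thmC} in section \ref{sec:red}. Section \ref{sec:ex} contains examples. The Appendix proves a comparison lemma for curves in a symmetric space.

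\section{Projection of coadjoint orbits}\label{sec:orbits}

\subsection{Notations}

We take $G$ to be the identity component of a real algebraic subgroup of $GL_N(\R)$ stable under transposition. Every connected semisimple group has the same coadjoint orbits as such a group. We put $(Y,Y')=\operatorname{Tr}(Y\,{}^tY')$, and we identify $\got g^*$ with $\got g$ by the form $-\operatorname{Tr}(YY')$. Then $\Phi$ is the orthogonal projection onto $\got k$. On an orbit, $|Y_{\got k}|^2-|Y_{\got p}|^2$ is constant. Hence $\Phi$ is proper on $\overline\Orb$, and $\Phi(\overline\Orb)$ is the closure of $\Phi(\Orb)$.

An element $\gamma$ of a Cartan subalgebra acts on the weight space of weight $\beta$ by $i\beta(\gamma)$. For a module $F$, we write $F^\gamma$, $F^{\gamma\geq0}$, $F^{\gamma>1}$, etc., for the sum of the weight spaces on which $\beta(\gamma)$ is zero, nonnegative, greater than $1$, etc. Thus $z\in F^{\gamma\geq0}$ if and only if $|\exp(is\gamma)z|\leq|z|$ for all $s\geq0$. Otherwise $\exp(is\gamma)z$ grows exponentially. On a group, a superscript denotes the identity component of the centralizer.

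\subsection{Normal form of an orbit}

A \emph{Cayley triple} is an element $\sigma\in\got k\times\got p\times\got p$ such that
\[
[\sigma_2,\sigma_3]=\sigma_1,\qquad[\sigma_1,\sigma_3]=\sigma_2,\qquad[\sigma_2,\sigma_1]=\sigma_3 .
\]
We put $n=\sigma_1+\sigma_2$ and $e=\sigma_2+i\sigma_3$, so that $[\sigma_3,n]=-n$ and $[\sigma_1,e]=ie$. The weights of $\sigma_1$ are half-integers. We use two classical facts \cite{Sek}, \cite[Chapter 9]{CM}, for $G$ and for centralizers in $G$.
\begin{itemize}
\item[(S1)] Every nilpotent $G$-orbit in $\got g$ contains some $n$, and every nilpotent $\KC$-orbit in $\got p_\C$ contains some $e$. The rule $Gn\mapsto\KC e$ is a bijection between these two finite sets (the Kostant--Sekiguchi correspondence).
\item[(S2)] The orbit $\KC e$ meets $\got p_\C^{\sigma_1\geq1}$ in a dense open set. Hence $\KC e$ and $Gn$ depend only on $\sigma_1$.
\end{itemize}

The Jordan decomposition and (S1) give the normal form $\nu+\Lambda+n$ of the introduction. Let $M=G^\nu$, $H=M\cap K$ and $\Orb_M=M(\Lambda+n)$.

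Any point near $t\Lambda+\frac32\sigma_1$, with $t$ large, has the two properties required of $\delta$. Let $\mathscr R$ be the finite set of unit vectors satisfying condition (1) of Theorem \ref{thmB}. The genericity of $\delta$ means that $\delta$ lies on none of the hyperplanes $\alpha=0$ ($\alpha\in R_H^+$) and $\beta=1$ ($\beta$ a weight of $E$), and that no half-line $\delta+s\gamma$ with $\gamma\in\mathscr R$ meets two of them at the same point. The Borel subgroup $B_H$ of $\HC$ defined by $R_H^+$ preserves $V$. We write $\got s_+$ for the corresponding closed chamber.

\begin{lem}\label{lem:hyp}
We have $\Phi(\Orb)=K\big(\Phi(\Orb_M)+\got h^\perp\big)$, where $\got h^\perp$ is taken in $\got k$.
\end{lem}

\begin{proof}
Let $\got n$ be the sum of the eigenspaces of $\operatorname{ad}\nu$ with positive eigenvalue. The Iwasawa decomposition gives $G=K\exp(\got n)M$. For $y\in\Orb_M$, the operator $\operatorname{ad}y$ has imaginary eigenvalues, so $\operatorname{ad}(\nu+y)$ is invertible on $\got n$. Hence $\exp(\got n)(\nu+y)=\nu+y+\got n$. Finally $\Phi(\got n)=\got h^\perp$.
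\end{proof}

\section{Semistability and dominant pairs}\label{sec:ss}

\subsection{Busemann functions}

We recall some standard facts on the symmetric space $K\backslash\KC$; see \cite[\S\S2--3]{KLM}. Once $g$ is chosen, the geodesics $K\exp(is\gamma)g$ identify the tangent space at $Kg$ with $\got k$. We call this identification the \emph{frame} $g$. Put $r_\gamma(s)=K\exp(is\gamma)$.

Let $P(\gamma)$ be the parabolic subgroup with Lie algebra $\got k_\C^{\gamma\geq0}$. The identifications $K\gamma\simeq\KC/P(\gamma)$ define an action $\star$ of $\KC$ on $\got k$, which extends the adjoint action of $K$. The ray $r_\gamma(s)g^{-1}$ stays at bounded distance from $r_{g\star\gamma}(s)$. The Busemann function $b_\gamma$ is smooth and convex, and its gradient in the frame $g$ is $-g\star\gamma$. Put
\[
\{\gamma,\gamma'\}=\inf_{g\in\KC}(g\star\gamma,g\star\gamma')\leq(\gamma,\gamma').
\]
This pairing is invariant and upper semicontinuous. Any two elements can be moved simultaneously into $\got t$ by $\star$, and $\{\gamma,\gamma'\}=(\gamma,\gamma')$ when they commute. The asymptotic slope of $b_\gamma$ along $r_{\gamma'}$ is $-\{\gamma,\gamma'\}$. In particular $\{\gamma,\cdot\}$ is concave on every Cartan subalgebra. The action and the pairing are compatible with restriction to closed connected subgroups of $K$.

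\subsection{The numerical criterion}

Consider a triple $(z,\lambda,\eta)\in E\times\got h\times\got k$. A vector $\gamma\in\got h$ is \emph{adapted} if $z\in E^{\gamma\geq0}$, which is a closed condition on $(z,\gamma)$. Its \emph{weight} is
\[
m(\gamma)=\{\lambda,\gamma\}+\{\eta,\gamma\}.
\]
The triple is \emph{semistable} if $m(\gamma)\leq0$ for all adapted $\gamma$, and \emph{unstable} otherwise. These notions are invariant under $\HC$, acting by $\star$ on $\got h$ and $\got k$. The next two lemmas are versions of results of Kempf \cite{Kem} and Ness \cite{Nes}.

\begin{lem}\label{lem:kempf}
For an unstable triple, $m$ reaches its maximum on the adapted unit vectors at exactly one point, called the optimal vector. A triple fixed by $\exp(\R\gamma)$, $\gamma\in\got h$, is semistable if and only if it is semistable for the groups $H^\gamma\subseteq K^\gamma$.
\end{lem}

\begin{proof}
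The maximum $\mu>0$ exists by semicontinuity. Suppose that it is reached at $\gamma_1\neq\gamma_2$. Acting by $\HC$, we may assume that they commute. Then $\gamma_1+\gamma_2$ is adapted, its norm is less than $2$, and its weight is at least $2\mu$ by concavity. This is a contradiction. By uniqueness, the optimal vector is fixed by the stabilizer of the triple, which proves the second assertion.
\end{proof}

\begin{lem}\label{lem:limit}
Let $\gamma$ be an adapted unit vector commuting with $\lambda$. Assume that $\mu=m(\gamma)\geq0$, and that $m(\gamma')\leq\mu|\gamma'|$ for all adapted $\gamma'$. Let $(z_0,\lambda,\eta_0)$ be the limit of $\exp(is\gamma)\cdot(z,\lambda,\eta)$ as $s\to+\infty$. Then $(z_0,\lambda,\eta_0-\mu\gamma)$ is semistable.
\end{lem}

\begin{proof}
Let $\gamma'\in\got h^\gamma$ be adapted to $z_0$, and let $m_0$ be the weight for $(z_0,\lambda,\eta_0)$. For large $t$, the vector $t\gamma+\gamma'$ is adapted to $z$. We have $\eta=u\star\eta_0$ with $u$ in the unipotent radical of $P(\gamma)$, and this radical lies in $P(t\gamma+\gamma')$. Since $\gamma$ is central in $\got k^\gamma$, it follows that
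\[
t\mu+m_0(\gamma')=m(t\gamma+\gamma')\leq\mu|t\gamma+\gamma'| .
\]
Letting $t\to\infty$ gives $m_0(\gamma')\leq\mu(\gamma,\gamma')$. Thus $(z_0,\lambda,\eta_0-\mu\gamma)$ is semistable for $H^\gamma$, and Lemma \ref{lem:kempf} applies.
\end{proof}

\subsection{Dominant pairs}

Let $B^-$ be the Borel subgroup of $\KC$ with roots $-R^+$. The group $B_H$ acts on
\[
X=V\times\KC/B^- .
\]
Given $(\lambda,\xi)\in\got s_+\times\got t_+$, we attach to $x=(z,gB^-)$ the triple $(z,\lambda,g\star(-\xi))$. This is $B_H$-equivariant, because $B_H$ fixes $\lambda$. Let $\Gamma$ be the set of $(\lambda,\xi)$ for which $X$ contains a semistable point.

By the Bruhat decomposition, a unit vector $\gamma'\in\got h$ lies in $(B_H\star\gamma)\cap(gB^-\star\zeta)$ for a unique pair $(\gamma,\zeta)$. We call this pair its \emph{position} relative to $x$. Then
\begin{equation}\label{eq:weight}
m(\gamma')=(\lambda,\gamma)-(\xi,\zeta).
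\end{equation}
For a pair with $\gamma=w\zeta$, put
\[
C=V^\gamma\times\KC^\gamma wB^-/B^-,\qquad C^+=V^{\gamma\geq0}\times P(\gamma)wB^-/B^-,
\]
and consider the action map
\[
\pi:B_H\times_{B_H\cap P(\gamma)}C^+\longrightarrow X .
\]
The fiber of $\pi$ over $x$ is the set of adapted vectors in position $(\gamma,\zeta)$. The pair is \emph{dominant} if $\pi$ is dominant.

At a point $x_0\in C$, the normal space to $C^+$ is $(T_{x_0}X)^{\gamma<0}$. The weights of $\gamma$ on it are the negative numbers among the $\beta(\gamma)$, for $\beta$ a weight of $V$, and the $\alpha(\zeta)$, for $\alpha\in R^+$. So a pair is balanced exactly when $\gamma$ has the same weights on $\got b_H^{\gamma<0}$ and on $(T_{x_0}X)^{\gamma<0}$. In that case the source and the target of $\pi$ have the same dimension.

\begin{prop}\label{prop:dom}
The semistable locus is Zariski open in $X$. A point $(\lambda,\xi)\in\got s_+\times\got t_+$ lies in $\Gamma$ if and only if $(\xi,\zeta)\geq(\lambda,\gamma)$ for all dominant pairs. It is enough to take those with $\gamma\in\mathscr R$.
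\end{prop}

\begin{proof}
Call a pair \emph{violated} if \eqref{eq:weight} is positive. For such a pair, the closure of $B_HC^+$ consists of unstable points, by semicontinuity of $m$ and compactness of $H\gamma$.

Conversely, let $x$ be unstable. After a translation by $B_H$, it lies in the set $C^+$ of a violated pair $(\gamma,w^{-1}\gamma)$. The kernels of the weights in condition (1) cut $\got s$ into pointed cones. Write $\gamma=\sum c_j\gamma_j$, where $c_j>0$ and the $\gamma_j\in\mathscr R$ span the smallest closed cone containing $\gamma$. A weight which is nonnegative on $\gamma$ is nonnegative on each $\gamma_j$. So $x$ lies in the set $C^+$ of each pair $(\gamma_j,w^{-1}\gamma_j)$. By linearity, one of these pairs is violated.

The unstable locus is therefore the union of the closures of $B_HC^+$ over the finitely many violated pairs with $\gamma\in\mathscr R$. Since $X$ is irreducible, all the assertions follow.
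\end{proof}

\section{The linear model of the Kirwan polyhedron}\label{sec:model}

The aim of this section is the following statement.

\begin{thm}\label{thm:model}
An element $\xi\in\got k$ lies in $\Phi(\overline\Orb)$ if and only if there is a semistable triple $(z,\Lambda,\eta)$ with $z\in V$ and $\eta\in-K\xi$. In other words,
\[
\Delta_K(\Orb)=\{\xi\in\got t_+\ |\ (\Lambda,\xi)\in\Gamma\}.
\]
\end{thm}

\subsection{Nahm's equations}

We consider on $[0,\infty)$ the system
\begin{equation}\label{eq:nahm}
\dot T_1=[T_3,T_2],\qquad\dot T_2=[T_3,T_1],\qquad\dot T_3=[T_1,T_2],
\end{equation}
with $T_1\in\got h$ and $T_2,T_3\in\got m\cap\got p$. Put $y=T_1+T_2\in\got m$ and $z=T_2+iT_3\in E$. For a vector $v$ in $\got m$ (resp.\ in $E$), let $U_v(Hg)=\frac14|gv|^2$. This is a convex function on $H\backslash M$ (resp.\ on $H\backslash\HC$). The system can be read in two ways.

\emph{Real reading.} The first two equations say that $\dot y=[T_3,y]$. Let $g(s)\in M$ solve $\dot g=T_3g$ with $g(0)=1$, so that $y(s)=g(s)y(0)$. In the frame $g(s)$, the curve $q=Hg$ has velocity $T_3$ and acceleration $\dot T_3$, and the gradient of $U_{y(0)}$ is $[T_1,T_2]$. So \eqref{eq:nahm} is equivalent to $\ddot q=\nabla U_{y(0)}(q)$.

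\emph{Complex reading.} The last two equations say that $\dot z=[iT_1,z]$. Let $k(s)\in\HC$ solve $\dot k=iT_1k$ with $k(0)=1$. In the frame $k(s)$, the curve $p=Hk$ has velocity $T_1$, and the gradient of $U_{z(0)}$ is $[T_3,T_2]$. So \eqref{eq:nahm} is also equivalent to $\ddot p=\nabla U_{z(0)}(p)$.

A solution has \emph{finite energy} if $\int_0^\infty|z|^2<\infty$. Then $\dot T_1$ is integrable, so $T_1$ has a limit $A$. The function $|z|^2$ and its derivative are integrable, so $z\to0$.

\begin{prop}\label{prop:two}
For a solution of finite energy, the following are equivalent:
\begin{enumerate}
\item[(a)] $y(0)\in M(\Lambda+n)$,
\item[(b)] there is $g\in\HC$ with $gz(0)\in e+E^{\Lambda>0}$ and $d(p(s),r_\Lambda(s)g)=o(s)$.
\end{enumerate}
\end{prop}

\begin{proof}
Call \emph{datum} an element of $\got h$ together with a Cayley triple of $\got m$ commuting with it.

\emph{Step 1: each of} (a) \emph{and} (b) \emph{holds for some datum.} Since $y(s)\to A$, the matrix $y(0)$ has imaginary eigenvalues. So its normal form has no hyperbolic part, which gives (a).

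For $\lambda\in HA$, put $u(s)=k(s)\star\lambda$. The derivative of $b_\lambda(p(s))$ is $-(u,T_1)$, and its second derivative is at least $-|A||\dot T_1|$, by convexity of $b_\lambda$. Hence, for $s\leq R$,
\[
(u,T_1)(s)\geq(u,T_1)(R)-|A|\int_s^R|\dot T_1| .
\]
Apply this to $\lambda_R=k(R)^{-1}\star A$, and let $\lambda$ be a limit point of $\lambda_R$ as $R\to\infty$. For this $\lambda$ we obtain $(u,T_1)(s)\geq|A|^2-|A|\int_s^\infty|\dot T_1|$. As $|u|=|A|$, it follows that $|\dot p+\nabla b_\lambda|=|T_1-u|\to0$. The ray $r_\lambda$ is a trajectory of $-\nabla b_\lambda$, so convexity of $b_\lambda$ gives
\begin{equation}\label{eq:track}
d(p(s),r_\lambda(s))\leq d(p(0),r_\lambda(0))+\int_0^s|\dot p+\nabla b_\lambda|=o(s).
\end{equation}
Thus $\exp(is\lambda)z(0)$ grows subexponentially, and $z(0)\in E^{\lambda\geq0}$. Moreover $z(0)$ is nilpotent, since $z(s)\to0$. Its component in $E^\lambda$ is a limit of conjugates of $z(0)$, so it is nilpotent too. By (S1), an element $g\in\HC^\lambda$ sends this component to the element $e$ of a Cayley triple of $\got m^\lambda$. Since $g$ moves $r_\lambda$ by a bounded distance, (b) holds for this datum.

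\emph{Step 2: if} (a) \emph{or} (b) \emph{holds for a datum $(\Lambda,\sigma)$, then}
\begin{equation}\label{eq:type}
\int_0^\infty s\,\dist\Big(T_1(s),\,H\big(\Lambda+\tfrac{\sigma_1}{1+s}\big)\Big)^2ds<\infty .
\end{equation}
In case (a), let $gy(0)=\Lambda+n$ and $q_0(s)=H\exp(\log(1+s)\sigma_3)g$. This curve solves $\ddot q_0=\nabla U_{y(0)}(q_0)$, and along it the vector $y(0)$ becomes $\Lambda+n/(1+s)$. The velocities of $q$ and $q_0$ tend to zero, so $d(q,q_0)=o(s)$. Lemma \ref{lem:comp} gives \eqref{eq:type}.

In case (b), let $p_0(s)=H\exp(is\Lambda+i\log(1+s)\sigma_1)g$. Its velocity is $\Lambda+\sigma_1/(1+s)$. Along it, $z(0)$ becomes $e/(1+s)$ plus an exponentially small term. So $p_0$ solves $\ddot p_0=\nabla U_{z(0)}(p_0)$ up to an exponentially small error, and $d(p,p_0)=o(s)$. Lemma \ref{lem:comp} again gives \eqref{eq:type}.

\emph{Step 3.} Suppose that \eqref{eq:type} holds for two data $(\Lambda,\sigma)$ and $(\Lambda',\sigma')$. Conjugate each of them by $H$ so that $\Lambda+\sigma_1/(1+s)$ and $\Lambda'+\sigma_1'/(1+s)$ lie in $\got s_+$ for large $s$. The distance between their $H$-orbits is then $|\Lambda-\Lambda'+(\sigma_1-\sigma_1')/(1+s)|$. The square of this distance is integrable against $s\,ds$, so $\Lambda=\Lambda'$ and $\sigma_1=\sigma_1'$.

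Conditions (a) and (b) do not change when the datum is conjugated by $H$. By (S2) in $\got m^\Lambda$, they depend on $\sigma$ only through $\sigma_1$. Together with Steps 1 and 2, this proves the equivalence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:model}}

\emph{The condition is necessary.} Since $\Gamma$ is closed by Proposition \ref{prop:dom}, we may assume that $\xi\in\Phi(\Orb)$. By Lemma \ref{lem:hyp}, there are $y_0\in\Orb_M$ and $\eta\in-K\xi$ with $\Phi(y_0)=-\pr\eta$. Among the curves in $H\backslash M$ starting at the origin, minimize
\[
\int_0^\infty\Big(\tfrac12|\dot q|^2+U_{y_0}(q)-\tfrac14|\Lambda|^2\Big)ds .
\]
On $\Orb_M$ we have $|T_1|^2-|T_2|^2=|\Lambda|^2$, so the integrand is $\frac12|T_3|^2+\frac12|T_2|^2\geq0$. The integral is finite for the curve $q_0$ of Step 2, joined to the origin by a segment. By the Arzel\`a--Ascoli theorem and lower semicontinuity, a minimizer exists. It gives a solution of \eqref{eq:nahm} of finite energy with $y(0)=y_0$. Let $g$ be as in Proposition \ref{prop:two}(b), and put $\lambda=g^{-1}\star\Lambda$.

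Let $\gamma\in\got h$ be adapted to $z(0)$. The convex function $U_{z(0)}$ is bounded, hence nonincreasing, along every ray asymptotic to $r_\gamma$. Thus $(\nabla U_{z(0)},\nabla b_\gamma)\geq0$, and $b_\gamma(p(s))$ is a convex function of $s$. Its derivative at $0$ is $-(T_1(0),\gamma)$, and its asymptotic slope is $-\{\lambda,\gamma\}$. Therefore
\[
\{\lambda,\gamma\}+\{\eta,\gamma\}\leq(T_1(0),\gamma)+(\eta,\gamma)=0 .
\]
So $(z(0),\lambda,\eta)$ is semistable. Its translate $(gz(0),\Lambda,g\star\eta)$ is the required triple.

\emph{The condition is sufficient.} Let $(z,\Lambda,\eta)$ be semistable, with $z\in V$ and $\eta\in-K\xi$. Semistability is open in $X$. By (S2), and after acting by $\HC^\Lambda$, we may therefore assume that $z\in e+E^{\Lambda>0}$.

On $H\backslash\HC$, consider the convex function $f=b_\Lambda+b_\eta+\frac12U_z$, where $b_\eta$ is restricted from $K\backslash\KC$. Its asymptotic slope along $r_\gamma$ is $-m(\gamma)\geq0$ if $\gamma$ is adapted, and $+\infty$ otherwise. Let $\rho=(1+d(o,\cdot)^2)^{1/2}$, where $o$ is the origin, and let $\epsilon>0$. The convex function $f+\frac\epsilon2\rho$ has positive slopes, so it is proper and bounded below.

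Among all curves $p:[0,\infty)\to H\backslash\HC$, we minimize
\[
I(p)=(\epsilon\rho+b_\Lambda+b_\eta)(p(0))+J(p),\qquad
J(p)=\int_0^\infty\Big(\tfrac12|\dot p+\nabla b_\Lambda|^2+U_z(p)\Big)ds .
\]
This is finite for the curve $H\exp(is\Lambda+i\log(1+s)\sigma_1)$. For any curve, there is $t\in[0,1]$ with $U_z(p(t))\leq J$, and $d(p(0),p(t))\leq|\Lambda|+\sqrt{2J}$. Apply the lower bound for $f+\frac\epsilon2\rho$ at $p(t)$. Since $b_\Lambda$, $b_\eta$ and $\rho$ are Lipschitz, we get a constant $c$ such that
\[
I(p)\geq\tfrac\epsilon2\rho(p(0))+\tfrac12J-c(1+\sqrt J).
\]
So $p(0)$ and $J$ are bounded along a minimizing sequence, and a minimizer $p$ exists as before.

We have $\frac12|\dot p+\nabla b_\Lambda|^2=\frac12|\dot p|^2+\frac d{ds}b_\Lambda(p)+\frac12|\Lambda|^2$. Hence the minimizer satisfies
\[
\ddot p=\nabla U_z(p),\qquad\dot p(0)=\nabla b_\eta+\epsilon\nabla\rho .
\]
Write $p(0)=Hh$. The curve $p(s)h^{-1}$ gives a solution of \eqref{eq:nahm} of finite energy, with $z(0)=hz$. Since $J<\infty$, the estimate \eqref{eq:track} gives $d(p(s),r_\Lambda(s))=O(\sqrt s)$. So condition (b) of Proposition \ref{prop:two} holds with $g=h^{-1}$, and $y(0)\in\Orb_M$. The boundary condition says that $\Phi(y(0))=T_1(0)$ is within $\epsilon$ of $-\pr(h\star\eta)\in\pr(K\xi)$. By Lemma \ref{lem:hyp}, $\xi$ is within $\epsilon$ of $\Phi(\Orb)$. As $\epsilon$ is arbitrary, $\xi\in\Phi(\overline\Orb)$.\qed

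\section{Equations of the moment polyhedron}\label{sec:eq}

\subsection{The cohomological criterion}

Fix a pair $(\gamma,\zeta)$, and let $\Omega_\zeta$ be the closure of $B^-\star\zeta$ in $K\gamma$. For $x=(z,gB^-)$, let $Z(x)$ be the set of adapted vectors in $\overline{B_H\star\gamma}\cap(g\star\Omega_\zeta)$. If a vector of $Z(x)$ has position $(\gamma_1,\zeta_1)$, semicontinuity gives
\begin{equation}\label{eq:bruhat}
(\lambda,\gamma_1)\geq(\lambda,\gamma),\qquad(\xi,\zeta_1)\leq(\xi,\zeta).
\end{equation}
If $\xi$ is regular and $\zeta_1\neq\zeta$, the second inequality is strict, because $\zeta-\zeta_1$ is then a nonzero nonnegative combination of positive roots.

\begin{prop}\label{prop:BS}
Let $(\gamma,\zeta)$ be balanced, with $\gamma\in\mathscr R$, and put $N=D_\gamma\Sch_{\gamma,\zeta}$.
\begin{enumerate}
\item If $N\neq0$, then $Z(x)$ is nonempty for every $x\in X$.
\item If, for general $x$, all the vectors of $Z(x)$ have position $(\gamma,\zeta)$, then $N$ is the degree of $\pi$.
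\end{enumerate}
\end{prop}

\begin{proof}
Put $\delta_s=\delta+s\gamma$ and $V_s=E^{\delta_s>1}$. The space $V_s$ is stable under $P(\delta_s)\cap\HC$. We have $V_0=V$, and $V_s\subseteq E^{\gamma\geq0}$ for large $s$.

Let $s_1<\dots<s_l$ be the positive times at which some $\alpha_j\in R_H^+$ vanishes on $\delta_s$, and put $s_0=0$, $s_{l+1}=\infty$. The group $P(\delta_s)\cap\HC$ is a Borel subgroup $B_j$ for $s_j<s<s_{j+1}$, with $B_0=B_H$. For $s=s_j$, it is the parabolic subgroup $P_j$ of semisimple rank one containing $B_{j-1}$ and $B_j$. Consider the Bott--Samelson variety
\[
Y=P_1\times_{B_1}P_2\times_{B_2}\dots\times_{B_{l-1}}P_l/B_l .
\]
For a point $[p_1,\dots,p_l]$ of $Y$, put $g_j=p_1\cdots p_j$. The spaces $g_jV_s$, for $s_j\leq s\leq s_{j+1}$, form a vector bundle $\mathcal V_s\subseteq Y\times E$.

As $B_l\subseteq P(\gamma)$, there is a morphism $\phi:Y\to K\gamma$ given by $g_l\star\gamma$. The $\alpha_j$ are exactly the positive roots which are negative on $\gamma$, and each is crossed once. So $\phi$ is the usual resolution of $\overline{B_H\star\gamma}$. The preimage $Y^\circ$ of the cell $B_H\star\gamma$ is mapped isomorphically onto it. It is parametrized by taking each $p_j$ in the root subgroup of $\alpha_j$.

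Let $\widetilde Z(x)$ be the locus in $\phi^{-1}(g\star\Omega_\zeta)$ where $z\in\mathcal V_s$ for all $s\geq0$. Then $\phi(\widetilde Z(x))\subseteq Z(x)$. We impose the conditions $z\in\mathcal V_s$ in the order of increasing $s$. The condition at $s=0$ holds everywhere. A new condition appears only when $V_s$ decreases, that is, when $\beta(\delta_s)=1$ for a weight $\beta$ of $V$. Suppose that this time lies in $(s_j,s_{j+1})$. On the locus defined by the earlier conditions, $z$ gives a section of $\mathcal V_{s-0}/\mathcal V_{s+0}$, and the new condition is the vanishing of this section. The group $B_j$ acts on $V_{s-0}/V_{s+0}$ by the character $\beta$. So this bundle is a sum of $n_\beta$ copies of the line bundle $L_{j,\beta}$ associated with that character of $B_j$.

We take successively the localized top Chern classes of these sections \cite[\S14.1]{Ful}. Since the pair is balanced, we get a zero-cycle class on $\widetilde Z(x)$. Its degree is
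\begin{equation}\label{eq:int}
\int_Y\phi^*[\Omega_\zeta]\prod_\beta c_1(L_{j,\beta})^{n_\beta},
\end{equation}
the product running over the weights of $V$ which are negative on $\gamma$.

To compute \eqref{eq:int}, view $Y$ as a tower of $\mathbb P^1$-bundles $Y_j\to Y_{j-1}$. A polynomial $f$ on $\got s$ defines a class on $Y_j$, through the characters of $B_j$. The tangent weight of $P_j/B_j$ at the base point is $\alpha_j$. By localization, integration along the fiber therefore sends $f$ to $\partial_{\alpha_j}f$. If a character $\chi$ stands for $c_1(K\times_T\C_\chi)$, the pullback of $[\Omega_\zeta]$ under $kT\mapsto k\gamma_+$ is $\got S_u(-x)$ \cite{BGG}. Its pullback under $kT\mapsto k\gamma$ is then $\got S_u(-v^{-1}x)$. So $\phi^*[\Omega_\zeta]$ is the class of $\Sch_{\gamma,\zeta}$ on $Y_l$. Integrating from the last fiber to the first shows that \eqref{eq:int} equals $N$. This proves (1).

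Under the hypothesis of (2), $\widetilde Z(x)$ lies in $Y^\circ$ and over the open cell $gB^-\star\zeta$. On $Y^\circ$ we have $g_l\in B_H$ and $g_j^{-1}g_l\in B_j$. So $z'=g_l^{-1}z$ lies in $V$, and the condition $z\in\mathcal V_s$ reads $z'\in V_s$. The successive sections are then the components of $z'$ in $V^{\gamma<0}$. Thus $\widetilde Z(x)$ is the scheme-theoretic fiber $\pi^{-1}(x)$. For general $x$, this fiber consists of $\deg\pi$ reduced points, and each of them has multiplicity one in the zero-cycle.
\end{proof}

\subsection{Tight pairs}

A pair is \emph{tight} at $(\lambda,\xi)$ if $(\xi,\zeta)=(\lambda,\gamma)$. The following result adapts Ressayre's theorem that tight dominant pairs are well covering \cite{Res}.

\begin{prop}\label{prop:tight}
Let $(\lambda,\xi)\in\Gamma$, and let $(\gamma,\zeta)$ be tight at $(\lambda,\xi)$. Assume that every root of $K$ which kills $\xi$ also kills $\zeta$.
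\begin{enumerate}
\item The pair is dominant if and only if it is balanced and $C$ contains a semistable point.
\item For the given $\zeta$, at most one tight pair is dominant.
\item If the pair is dominant, $\xi$ is regular and $\gamma\in\mathscr R$, then $D_\gamma\Sch_{\gamma,\zeta}=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\epsilon>0$ such that $\xi-\epsilon\zeta\in\got t_+$, and let $x$ be semistable for $(\lambda,\xi)$. By \eqref{eq:weight}, an adapted unit vector in position $(\gamma_1,\zeta_1)$ has weight at most $\epsilon(\zeta,\zeta_1)\leq\epsilon$ for the parameter $(\lambda,\xi-\epsilon\zeta)$. Equality holds if $\zeta_1=\zeta$ and the position is tight. By Lemma \ref{lem:kempf}, we obtain:

\smallskip
$(*)$ \emph{A semistable point $x$ has at most one adapted vector in a tight position of the form $(\gamma_1,\zeta)$. This vector is fixed by the stabilizer of $x$ in $B_H$.}
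\smallskip

The semistable locus is open and dense, so $(*)$ implies (2). It also implies that $\pi$ is birational if it is dominant.

Let $x_0\in C$ be semistable. By $(*)$, its stabilizer in $B_H$ lies in $P(\gamma)$. So the infinitesimal action
\begin{equation}\label{eq:inf}
\got b_H^{\gamma<0}\longrightarrow(T_{x_0}X)^{\gamma<0}
\end{equation}
is injective, and it commutes with $\gamma$. If the pair is balanced, \eqref{eq:inf} is bijective. The differential of $\pi$ at $[1,x_0]$ is then onto, and the pair is dominant.

Conversely, suppose that the pair is dominant. Then $C^+$ contains a semistable point. Its limit $x_0\in C$ is semistable, by Lemma \ref{lem:limit} with $\mu=0$. Since $\pi$ is birational, the two sides of \eqref{eq:inf} have the same dimension. So \eqref{eq:inf} is an isomorphism, and the pair is balanced. This proves (1).

For (3), let $x$ be general. It is semistable, and it has an adapted vector in position $(\gamma,\zeta)$. A vector of $Z(x)$ has nonpositive weight, so both inequalities \eqref{eq:bruhat} are equalities. Since $\xi$ is regular, the position of this vector is tight and of the form $(\gamma_1,\zeta)$. By $(*)$, $Z(x)$ is a single vector, in position $(\gamma,\zeta)$. Proposition \ref{prop:BS} gives $D_\gamma\Sch_{\gamma,\zeta}=\deg\pi=1$.
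\end{proof}

\subsection{Proof of Theorems \ref{thmA} and \ref{thmB}}\label{sub:AB}

Let $\mathscr P$ be the set of Theorem \ref{thmB}. We show that its inequalities define $\Gamma$ inside $\got s_+\times\got t_+$.

Let $(\gamma,\zeta)\in\mathscr P$ and $(\lambda,\xi)\in\Gamma$. By Proposition \ref{prop:BS}(1), a semistable point $x$ has a vector in $Z(x)$. By \eqref{eq:bruhat}, the weight of this vector is at least $(\lambda,\gamma)-(\xi,\zeta)$. Hence $(\xi,\zeta)\geq(\lambda,\gamma)$.

For the converse, we first note that $\Gamma$ contains a point $\omega_0$ whose second component is regular. Indeed, let $\eta\in\got t$ be regular and close to $\delta$. Then $\lambda=\pr\eta$ lies in $\got s_+$. The triple $(0,\lambda,-\eta)$ is semistable, because $m(\gamma)\leq(\lambda-\eta,\gamma)=0$ on $\got h$.

Now let $\omega\in\got s_+\times\got t_+$ lie outside $\Gamma$, and let $\omega_1\neq\omega$ be the last point of the segment $[\omega_0,\omega]$ in $\Gamma$. The second component of $\omega_1$ is regular. By Proposition \ref{prop:dom}, some dominant pair with $\gamma\in\mathscr R$ is tight at $\omega_1$ and violated at $\omega$. By Proposition \ref{prop:tight}, this pair belongs to $\mathscr P$. So $\Gamma$ is defined by $\mathscr P$, and even by the dominant pairs of $\mathscr P$.

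Theorem \ref{thm:model} now gives the description of $\Delta_K(\Orb)$. The set $\mathscr P$ depends only on $\got m$, $\got s$ and $\delta$. If $\Lambda$ varies as in Theorem \ref{thmA}, then $V$ does not change and $\Lambda$ stays in $\got s_+$, so we can keep the same $\delta$. Up to conjugation, there are finitely many choices for $\got m$, for the signs, and for $\sigma$.\qed

\section{Redundancy and facets}\label{sec:red}

\subsection{Faces}\label{sub:faces}

Let $\gamma\in\got s$. The space $V_0=V\cap E^\Lambda\cap E^\gamma$ consists of nilpotent elements, and it is stable under a Borel subgroup of $L=(\HC^\Lambda)^\gamma$. So $LV_0$ is closed and irreducible, and by (S1) it is the closure of one nilpotent orbit. Let $n_\gamma\in\got m^\Lambda\cap\got m^\gamma$ represent the corresponding real orbit. We put
\[
\Orb_\gamma=G^\gamma(\nu+\Lambda+n_\gamma).
\]

\begin{lem}\label{lem:levi}
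Let $(\gamma,\zeta)$ be a pair, with $\gamma=w\zeta$. The set $C$ contains a point which is semistable for $(\Lambda,\xi)$ if and only if $w\xi\in\Phi(\overline{\Orb_\gamma})$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:kempf}, the first condition means that some triple $(z,\Lambda,\eta)$, with $z\in V^\gamma$ and $\eta\in-K^\gamma w\xi$, is semistable for $H^\gamma$. Let $V'$ be the analogue of $V$ for the orbit $\Orb_\gamma$ of $G^\gamma$. By (S2) and the choice of $n_\gamma$, we have $LV^\gamma=LV'$. Since $L$ fixes $\Lambda$, we may replace $V^\gamma$ by $V'$. Theorem \ref{thm:model}, applied to $G^\gamma$, concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Assume (2). By Lemma \ref{lem:levi}, $C$ contains a semistable point, so $\xi\in\Delta_K(\Orb)$. At this point both $\gamma$ and $-\gamma$ are adapted, and their weights are opposite. So the pair is tight at $(\Lambda,\xi)$. By Proposition \ref{prop:tight}, it is dominant and unique. Its inequality holds on $\Delta_K(\Orb)$, which gives (1).

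Assume (1), and choose $\epsilon>0$ with $\xi'=\xi-\epsilon\zeta\in\got t_+$. The distance from $\xi'$ to $\Delta_K(\Orb)$ is $\epsilon$. Let $x$ be semistable for $(\Lambda,\xi)$. It is unstable for $(\Lambda,\xi')$. Let $(\gamma,\zeta_1)$ be the position of its optimal vector, and $\mu$ the weight of this vector. Then
\[
\mu=(\Lambda,\gamma)-(\xi,\zeta_1)+\epsilon(\zeta,\zeta_1)\leq\epsilon(\zeta,\zeta_1).
\]
After a translation by $B_H$, the optimal vector is $\gamma$. Lemma \ref{lem:limit} gives a semistable triple $(z_0,\Lambda,\eta_0-\mu\gamma)$ with $z_0\in V$ and $-\eta_0\in K\xi'$. By Theorem \ref{thm:model}, $-\eta_0+\mu\gamma\in\Phi(\overline\Orb)$. Passing to dominant representatives does not increase distances, so $\epsilon\leq\mu$. Hence $\zeta_1=\zeta$ and $(\Lambda,\gamma)=(\xi,\zeta)$.

Thus the semistable locus is covered by the images of $\pi$ for the finitely many tight pairs $(\gamma,\zeta)$. One of these pairs is dominant. Proposition \ref{prop:tight} and Lemma \ref{lem:levi} give (2).
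\end{proof}

\begin{cor}\label{cor:facets}
Write $\Delta=\Delta_K(\Orb)$. Let $\tau$ be the relative interior of the smallest face of $\got t_+$ containing $\Delta$. The facets of $\Delta$ which meet $\tau$ correspond bijectively to the balanced pairs $(\gamma,\zeta)$ such that $\zeta$ is parallel to the affine span of $\Delta$ and
\[
\tau\cap w^{-1}\Phi(\overline{\Orb_\gamma})\quad\text{is nonempty, of dimension }\dim\Delta-1 .
\]
If $\Delta$ has nonempty interior in $\got t$, these pairs belong to $\mathscr P$. Their inequalities then form the minimal system defining $\Delta$ inside $\got t_+$.
\end{cor}

\begin{proof}
A facet has a unique inner unit normal $\zeta$ parallel to the affine span of $\Delta$, and $\zeta$ lies in the span of $\tau$. Let $(\gamma,\zeta)$ be a balanced pair for which the displayed set is nonempty. By the proof of Theorem \ref{thmC}, the pair is dominant, and it is tight on the face of $\Delta$ where $(\cdot,\zeta)$ is minimal. By Proposition \ref{prop:tight} and Lemma \ref{lem:levi}, the displayed set is the intersection of this face with $\tau$. Theorem \ref{thmC} now gives the bijection.

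If $\Delta$ has nonempty interior, each of these facets is defined by a dominant pair of $\mathscr P$, by subsection \ref{sub:AB}. By uniqueness, this is the pair above.
\end{proof}

\begin{rem}
Suppose that $\nu=0$, and choose $\got t_+=\got s_+$. If $V\subseteq E^{\gamma_1\geq0}$, the pair $(\gamma_1,\gamma_1)$ is dominant, because $C^+$ contains $V\times\{B^-\}$. Hence $\Delta$ lies in $\Lambda+\mathrm{Cone}(\text{weights of }V)$. The same argument for $(K^\gamma,V^\gamma)$ shows that $\got t\cap\Phi(\overline{\Orb_\gamma})$ lies in finitely many affine spaces, of dimension the rank of the weights of $V^\gamma$. So, if $\Delta$ has nonempty interior, one needs only those $\gamma$ which are orthogonal to a hyperplane spanned by weights of $V$. This is the admissibility condition of \cite{Del}.
\end{rem}

\subsection{A redundant inequality}

Let $G=SU(5,5)$ act on $\C^{10}=\mathbb V^+\oplus\mathbb V^-$, where the positive and negative subspaces are
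\[
\mathbb V^+=\langle\ve_1,\ve_2,\ve_3,\ve_6,\ve_7\rangle,\qquad\mathbb V^-=\langle\ve_4,\ve_5,\ve_8,\ve_9,\ve_{10}\rangle .
\]
Consider the chamber of elliptic elements $\Lambda=i\operatorname{diag}(\Lambda_1,\dots,\Lambda_{10})$ with $\Lambda_1>\dots>\Lambda_{10}$. An element of $\got t_+$ is a couple of decreasing sequences $(\xi^+,\xi^-)$ of length $5$.

\begin{prop}\label{prop:counter}
The inequality
\[
\xi_1^++\xi_3^++\xi_1^-+\xi_3^-\geq\Lambda_3+\Lambda_4+\Lambda_7+\Lambda_{10}
\]
comes from a dominant pair of $\mathscr P$, and its $\gamma$ is orthogonal to a hyperplane spanned by noncompact roots. However, it is strict on $\Delta_K(G\Lambda)$ for every $\Lambda$ in the chamber.
\end{prop}

\begin{proof}
The space $V$ consists of the upper triangular matrices which exchange $\mathbb V^+$ and $\mathbb V^-$. For a set $I$ with two indices of each sign, let $\gamma_I$ be the normalized traceless part of its indicator function. The noncompact roots with both indices in $I$, or both outside $I$, span $\gamma_I^\perp$.

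The orbit $K\gamma_I$ is the set of couples of planes $\Pi^\pm\subset\mathbb V^\pm$. A couple is adapted if $z$ preserves $\Pi^+\oplus\Pi^-$. Let $\zeta$ correspond to the left-hand side of the inequality. Its Schubert condition says that $\Pi^\pm$ meets a given three-dimensional subspace of $\mathbb V^\pm$ nontrivially.

Let $z$ be general. It maps $\mathbb V^-$ bijectively onto $\mathbb V^+$, so an adapted couple is $(z\Pi^-,\Pi^-)$ with $z^2\Pi^-\subseteq\Pi^-$. Moreover $z^2$ maps $\mathbb V^-$ onto $\Sigma=\langle\ve_4,\ve_5\rangle$. Its kernel is $F_3=z^{-1}\langle\ve_1,\ve_2,\ve_3\rangle$, which contains $\Sigma$.

Take $I=\{3,4,7,10\}$. Then $\gamma_I$ is negative on $8$ compact and $6$ noncompact positive roots, and $\zeta$ is negative on $2$ compact positive roots. All these negative values are equal, so the pair is balanced. On the closure of $B_H\star\gamma_I$ we have $\ve_4\in\Pi^-$. Adaptedness then means that $\Pi^-$ lies in the four-dimensional space $F_4=\mathbb V^-\cap(z^2)^{-1}(\C\ve_4)$. These planes form the projective plane $\mathbb P(F_4/\C\ve_4)$. For a general one, the couple meets the coordinate flag with jumps at $3,4,7,10$, so it lies in $B_H\star\gamma_I$. The two Schubert conditions cut out two general lines in this projective plane. So $Z(x)$ is one vector, in position $(\gamma_I,\zeta)$. The pair is therefore dominant, and it lies in $\mathscr P$ by Proposition \ref{prop:BS}.

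Next, every plane $\Pi^-\subset F_3$ gives an adapted couple. For a general such plane, the jumps are at $I'=\{2,3,5,10\}$. The two Schubert conditions require $\Pi^-$ to contain two general lines of $F_3$, and so they select one general plane. Hence $(\gamma_{I'},\zeta)$ is dominant. By Proposition \ref{prop:dom} and Theorem \ref{thm:model}, the left-hand side is at least $\Lambda_2+\Lambda_3+\Lambda_5+\Lambda_{10}$ on $\Delta_K(G\Lambda)$. This exceeds the right-hand side.
\end{proof}

\section{Examples of moment polyhedra}\label{sec:ex}

\subsection{Holomorphic orbits}

Here $V=\got p^+$ is a $K$-module. We may move $\delta$ far in the direction of the center of $\got k$, so that all the divided differences come before all the multiplications. Then \eqref{eq:int} is the integral over $K\gamma$ of the product of $[\overline{B_H\star\gamma}]$, of $[\Omega_\zeta]$, and of the Euler class of the bundle with fiber $\got p^+/(\got p^+)^{\gamma\geq0}$. This is the Schubert product of \cite[Theorem B]{Del}.

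\subsection{Large chambers}

Suppose that $G$ and $K$ have the same rank. Let $\Lambda\in\got t_+$ be regular, and assume that all the simple roots of the positive system of $\got g$ defined by $\Lambda$ are noncompact. Such chambers exist when $G$ is quasi-split, for instance for $SU(n,n)$, $Sp(\R^{2n})$ and $E_{8(8)}$.

\begin{cor}
In this case $\Delta_K(G\Lambda)=\big(\Lambda+\sum_{\beta\text{ simple}}\R_{\geq0}\,\beta\big)\cap\got t_+$.
\end{cor}

\begin{proof}
For a simple root $\beta$, the coordinate $z_\beta$ on $V$ is an eigenfunction of $B_H$. If $\beta(\gamma)<0$, it vanishes on $B_HC^+$. So in a dominant pair, $\gamma$ is dominant for $\got g$. For such a $\gamma$ we have $B_HC^+=C^+$, and this set is dense exactly when $\zeta=\gamma$. The inequalities of Proposition \ref{prop:dom} thus say that $(\xi-\Lambda,\gamma)\geq0$ for all $\gamma$ which are dominant for $\got g$.
\end{proof}

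\subsection{The group $Sp(1,1)$}

This small example shows the role of the order of the factors in $D_\gamma$. The positive compact roots are $2x_1$ and $2x_2$, with divided differences $\partial_1$ and $\partial_2$. For $\Lambda_1>\Lambda_2>0$, the weights of $V$ are $x_1\pm x_2$. Up to normalization, the balanced pairs with $\gamma\in\mathscr R$ are the following.
\[
\begin{array}{c|c|c|c|c}
\gamma&\zeta&D_\gamma&\Sch_{\gamma,\zeta}&D_\gamma\Sch_{\gamma,\zeta}\\\hline
(1,0)&(1,0)&1&1&1\\
(1,1)&(1,1)&1&1&1\\
(1,-1)&(1,-1)&\partial_2&x_2&1\\
(1,-1)&(-1,1)&\partial_2&-x_1&0\\
(-1,1)&(1,1)&(x_1-x_2)\partial_1&1&0\\
(-1,-1)&(-1,1)&\partial_2(x_1+x_2)\partial_1&x_1&1\\
(-1,-1)&(1,-1)&\partial_2(x_1+x_2)\partial_1&x_2&0
\end{array}
\]
The first inequality follows from the next two, and we recover the interlacing conditions
\[
\xi_1+\xi_2\geq\Lambda_1+\Lambda_2\geq\xi_1-\xi_2\geq\Lambda_1-\Lambda_2 .
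\]

\appendix

\section{A comparison lemma}

Let $\mathcal S$ be $H\backslash M$ or $H\backslash\HC$, and let $U=U_v$ be as in section \ref{sec:model}. The \emph{state} of a curve $Hg(s)$ at time $s$ is the couple formed by its velocity in the frame $g(s)$ and the vector $g(s)v$. It is well defined up to the action of $H$.

\begin{lem}\label{lem:comp}
Let $p,p_0:[0,\infty)\to\mathcal S$ be smooth curves such that $\ddot p=\nabla U(p)$, $|\ddot p_0-\nabla U(p_0)|\leq c\exp(-\epsilon s)$ for some $\epsilon>0$, and $d(p,p_0)=o(s)$. Let $\kappa(s)$ be the distance between the $H$-orbits of their states. Then $\int_0^\infty s\,\kappa(s)^2ds<\infty$.
\end{lem}

\begin{proof}
At a given time, write $p_0=Hg$ and $p=H\exp(Z)g$, with $Z$ symmetric or Hermitian. The frames $g$ and $\exp(Z)g$ correspond under parallel transport along the geodesic from $p_0$ to $p$. Let $(Q_0,v_0)$ and $(Q,v_1)$ be the two states in these frames. The second derivative of $U$ along this geodesic is $|Z\exp(tZ)v_0|^2$. Hence
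\[
(\nabla U(p)-\nabla U(p_0),Z)=\int_0^1|Z\exp(tZ)v_0|^2dt\geq|v_1-v_0|^2 ,
\]
and therefore
\begin{equation}\label{eq:acc}
(\ddot p-\ddot p_0,Z)\geq|v_1-v_0|^2-c\exp(-\epsilon s)|Z| .
\end{equation}

The function $(1+d^2)^{1/2}$ is smooth and convex on $\mathcal S\times\mathcal S$. By \eqref{eq:acc}, its second derivative along $(p_0,p)$ is at least $-c\exp(-\epsilon s)$. After adding a multiple of $\exp(-\epsilon s)$, we obtain a convex function of $s$ which is $o(s)$, hence bounded. So $|Z|=d(p,p_0)$ is bounded.

Since the curvature is nonpositive, the second variation formula bounds the Hessian of $\frac12d^2$ on $(Q_0,Q)$ from below by $|Q-Q_0|^2$. With \eqref{eq:acc}, this gives a constant $c'$ such that $\psi=\frac12d(p,p_0)^2+c'\exp(-\epsilon s)$ satisfies
\[
\ddot\psi\geq|Q-Q_0|^2+|v_1-v_0|^2\geq\kappa^2 .
\]
The function $\psi$ is nonnegative, convex and bounded, so $\int_0^\infty s\,\ddot\psi\,ds\leq\psi(0)$.
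\end{proof}

\end{document}
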